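\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\V{\mathbb{V}}
\def\X{\mathbb{X}}
\def\HH{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\st{\mathrm{s}}
\def\wt{\mathrm{w}}
\def\p{\partial}
\def\n{\nabla}
\def\e{\varepsilon}
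\def\ddt{\frac{d}{dt}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Relaxation with adaptive communication strength]{Relaxation and its failure for the Fokker-Planck-Alignment equation with adaptive communication strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $\wt$-model, the Cucker-Smale force is multiplied by a weight that is transported by the averaged velocity of the flock. Shvydkoy and Teolis proved that solutions of the corresponding Fokker-Planck-Alignment equation approach a possibly drifting Maxwellian, provided the dimension is one, the kernel is Bochner-positive, and the weight has small variation. We prove exponential relaxation to a fixed Maxwellian in every dimension and for every smooth, positive, even kernel, under an explicit condition on the ratio of the extreme values of the weight. That condition can be dropped if the noise is strong and, in 1D, also if the noise is weak. It cannot be dropped in general: for a decreasing Bochner-positive kernel we construct smooth time-periodic solutions that never approach a Maxwellian.
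\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flock of aligning agents subject to noise is expected to thermalize: its density should become uniform, and its velocities Gaussian around a common mean. For the kinetic Cucker-Smale model \cite{CS} this was proved near equilibrium by Duan, Fornasier, and Toscani \cite{DFT}. Large data on the torus were treated by Shvydkoy for a class of models that includes Cucker-Smale \cite{S-hypo,S-EA,S-weak}. In the Cucker-Smale model the interactions are symmetric, so the momentum is conserved and the entropy decreases. Both properties are lost for non-symmetric protocols, such as that of Motsch and Tadmor \cite{MT}, for which \cite{S-EA} gives relaxation near equilibrium.

This paper concerns a non-symmetric model in which the strength of communication is itself an unknown. We ask whether its solutions always thermalize. The answer is negative, but we show that they do in three large-data regimes.

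\subsection{The $\wt$-model with noise}
Models with adaptive strength were proposed in \cite{S-EA} and developed by Shvydkoy and Teolis in \cite{ST0,ST}. The Fokker-Planck-Alignment form of the $\wt$-model is
\begin{equation}\label{FPA}\tag{FPA}
\begin{cases}
\p_t f+v\cdot\n_x f=\st\,\n_v\cdot\big(\sigma\n_v f+(v-u_F)f\big),\\
\p_t\wt+u_F\cdot\n_x\wt=0,
\end{cases}
\qquad \st=\wt\rho_\phi,\quad u_F=\frac{j_\phi}{\rho_\phi}.
\end{equation}
Here $(x,v)\in\T^n\times\R^n$ and $\sigma>0$. The density and momentum are $\rho=\int f\,dv$ and $j=\rho u=\int vf\,dv$, and the subscript $\phi$ denotes convolution with a communication kernel $\phi>0$. A constant weight gives the Cucker-Smale model, while $\wt_0=1/(\rho_0)_\phi$ imitates the Motsch-Tadmor model. The extreme values $\wt_+=\max\wt$ and $\wt_-=\min\wt$ do not change in time. The total momentum $\bar u=\int j\,dx$ does. Each Maxwellian
\[
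\mu_{\sigma,U}=(2\pi\sigma)^{-n/2}e^{-|v-U|^2/2\sigma},
\]
paired with a traveling weight $\wt_0(x-tU)$, is a solution.

The relaxation theorem of \cite[Section 6]{ST} assumes that $n=1$, that $\phi=\psi*\psi$ with $\inf\psi>0$, and that $\wt_+-\wt_-$ is small. It concludes that $\|f(t)-\mu_{\sigma,\bar u(t)}\|_{L^1}$ decays exponentially. The restriction on the dimension enters through a uniform bound on $\n\wt$, which the hypocoercivity method of \cite{Villani,S-EA} needs and which is available only in 1D. Whether $\bar u(t)$ converges is left open there. We are not aware of a later improvement. We will use the following stronger notion of convergence.

\begin{definition}\label{d:relax}
A solution of \eqref{FPA} \emph{relaxes} if there are $u_\infty\in\R^n$, $\wt_\infty\in C(\T^n)$ and $C,\gamma>0$ such that for all $t\ge0$
\[
\|f(t)-\mu_{\sigma,u_\infty}\|_{L^1}+|\bar u(t)-u_\infty|+\|\wt(t,\cdot+tu_\infty)-\wt_\infty\|_\infty\le Ce^{-\gamma t}.
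\]
\end{definition}

\subsection{Relaxation and its limits}
The first result removes the restrictions on the dimension and on the form of the kernel, and shows that the momentum converges.

\begin{theorem}[Relaxation in any dimension]\label{t:ratio}
Let $n\ge1$, $\sigma>0$, and suppose that
\begin{equation}\label{e:disc}
\Big(\frac{\wt_+-\wt_-}{\wt_++\wt_-}\Big)^2+\Big(\frac{\phi_+-\phi_-}{\phi_++\phi_-}\Big)^2<1 .
\end{equation}
Then every solution of \eqref{FPA} relaxes. Moreover, $\cH(t)=\iint f\log(f/\mu_{\sigma,\bar u(t)})$ satisfies
\[
\cH(t)\le C\cH(0)e^{-\gamma t},\qquad \gamma=c\min\Big\{\wt_-\phi_-,\frac{\sigma}{\wt_-\phi_-}\Big\},
\]
where $C,c>0$ depend only on $n$, $\wt_+/\wt_-$ and $\phi_+/\phi_-$.
\end{theorem}

Condition \eqref{e:disc} is not perturbative. It allows $\wt_+<9\wt_-$ when $\phi_+=4\phi_-$, and it allows every weight when $\phi$ is constant. The second result has no restriction on the variation of the weight.

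\begin{theorem}[Relaxation for arbitrary weights]\label{t:noise}
Every solution of \eqref{FPA} relaxes in each of the following cases:
\begin{itemize}
\item[(i)] $n\ge1$ and $\sigma\ge C_1\wt_-^2$, where $C_1$ depends only on $n$, $\phi$ and $\wt_+/\wt_-$;
\item[(ii)] $n=1$ and $\sigma\le c_1\wt_-^2$, where $c_1>0$ depends only on $\phi$, $\wt_+/\wt_-$ and $\|\wt_0'\|_\infty/\wt_-$.
\end{itemize}
\end{theorem}

The thresholds do not depend on $f_0$. Thus in 1D, for a given kernel and initial weight, relaxation can fail only when $\sigma$ lies in a compact subinterval of $(0,\infty)$. The third result shows that such failure occurs.

\begin{theorem}[Failure of relaxation]\label{t:periodic}
Let $n=1$ and $\sigma>0$. There is a smooth kernel $\phi=\psi*\psi$, with $\phi$ and $\psi$ positive, even and decreasing on $[0,\pi]$, for which \eqref{FPA} has smooth time-periodic solutions with $f\ge0$, $\wt>0$ and
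\[
\inf_{t}\ \inf_{U}\|f(t)-\mu_{\sigma,U}\|_{L^1}>0 .
\]
Such solutions exist with $\sup_t\|f(t)-\mu_{\sigma,0}\|_{L^1}$ arbitrarily small. The same holds for $n\ge2$ with the kernel $\phi(x_1)\cdots\phi(x_n)$.
\end{theorem}

\begin{remark}
The hypothesis in \cite{ST} is printed as $\wt_+-\wt_-\le c\,\wt_-^2$ with an absolute constant $c$. The substitution $(\phi,\wt)\to(\phi/\lambda,\lambda\wt)$ leaves \eqref{FPA} unchanged and makes this inequality true for large $\lambda$. In view of Theorem~\ref{t:periodic}, the hypothesis must therefore be read with a normalized weight. The argument of \cite{ST} compares $(\wt_+-\wt_-)/(2\wt_-)$ with a spectral gap of the Cucker-Smale averaging that is uniform in $\rho$. Testing on two equal point masses shows that this gap is at most $2\phi_-/(\phi_++\phi_-)$. That range is contained in \eqref{e:disc}, which is equivalent to $\frac{\wt_+-\wt_-}{\wt_++\wt_-}<\frac{2\sqrt{\phi_+\phi_-}}{\phi_++\phi_-}$.
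\end{remark}

We do not know whether \eqref{e:disc} is optimal, or whether Theorem~\ref{t:noise}(ii) holds for $n\ge2$. Kernels that vanish somewhere are not treated.

\subsection{Outline}
In Section~\ref{s:entropy} we reduce relaxation to an integrated entropy inequality, using no derivative of the strength. The reduction rests on a space-time logarithmic Sobolev inequality. Inequalities of this kind were obtained for the confined Langevin equation by Li and Lu \cite{LL}, building on \cite{Lu}, by optimal transport; see \cite{AAMN,DHHM} for $L^2$ antecedents. On the torus we give an elementary proof by duality.

Section~\ref{s:any} proves Theorems~\ref{t:ratio} and \ref{t:noise}(i), and Section~\ref{s:weak} proves Theorem~\ref{t:noise}(ii). Section~\ref{s:periodic} constructs the periodic solutions. They arise from sound waves that are destabilized by the combined action of viscosity and of a weight concentrated near two points.

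\subsection{Assumptions and Notation}
We take $\T^n=(\R/2\pi\Z)^n$, with $dx$ normalized to have total mass one. The kernel is smooth, even and positive, with maximum $\phi_+$ and minimum $\phi_-$.

By a solution we mean a global classical solution as provided in \cite[Section 6]{ST}. The datum $f_0$ is a probability density in the weighted Sobolev space $H^m_q$ used there, and $0<\wt_0\in C^m$, with $m$ and $q$ large. Such a solution is unique, and it satisfies the moment equations and the entropy law.

The heat kernel on $\T^n$ is $\Gamma_d$, so that $e^{d\Delta}\zeta=\Gamma_d*\zeta$ and $\Gamma_0=\delta$. For a mean-zero function on $\T$, $\p_x^{-1}$ denotes its mean-zero primitive.

The change of unknowns
\[
f\to\sigma^{n/2}f(t/\sqrt\sigma,x,\sqrt\sigma v),\qquad \wt\to\sigma^{-1/2}\wt(t/\sqrt\sigma,x)
\]
reduces the noise to $1$. A constant factor can also be moved from $\phi$ to $\wt$. From now on we therefore assume $\sigma=1$ and $\int\phi\,dx=1$, and we write $\mu=\mu_{1,0}$ and
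\[
\nu=\wt_-\phi_-,\qquad \Lambda=\frac{\wt_+\phi_+}{\wt_-\phi_-},\qquad\text{so that}\qquad \nu\le\st\le\Lambda\nu .
\]
In the original variables $\nu=\wt_-\phi_-/\sqrt\sigma$. Strong noise means small $\nu$, and weak noise means large $\nu$.

\section{Entropy Estimates in the Moving Frame}\label{s:entropy}

Replace $f$ by $f(t,x+\xi(t),v+\bar u(t))$ and $\wt$ by $\wt(t,x+\xi(t))$, where $\xi(t)=\int_0^t\bar u$. We keep the same letters for the new unknowns and their moments, except that $\bar u$ still denotes the original momentum. Then $\int j\,dx=0$, the equation for $\wt$ keeps its form, and
\begin{equation}\label{e:moving}
\p_tf+v\cdot\n_xf=\n_v\cdot\big(\st(\n_vf+vf)-\wt j_\phi f+\dot{\bar u}f\big),\qquad
\dot{\bar u}=\int\wt(\rho j_\phi-j\rho_\phi)\,dx .
\end{equation}
Set
\[
\cH=\iint f\log\frac f\mu,\qquad \cH_\rho=\int\rho\log\rho,\qquad \cI=\iint|\n_v\log f+v|^2f,
\]
\[
\cU=\int\rho|u|^2,\qquad \cE=\iint|v|^2f .
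\]
We have $\int(\n_vf+vf)\,dv=j$ and $\cH=\iint f\log(f/\rho\mu_{1,u})+\frac12\cU+\cH_\rho$. These identities and the Gaussian logarithmic Sobolev inequality give
\begin{equation}\label{e:basic}
\cU\le\cI,\qquad \cU\le2\cH,\qquad \cH\le\cH_\rho+\tfrac12\cI .
\end{equation}
We also use Pinsker's inequality in the forms $\|f-\mu\|_1^2\le2\cH$ and $\|\rho-1\|_1^2\le2\cH_\rho\le 2\cH$, and the bounds
\begin{equation}\label{e:forces}
|\wt j_\phi|\le\Lambda\nu\sqrt\cU,\qquad |\dot{\bar u}|\le2\Lambda\nu\sqrt\cU .
\end{equation}
Since $\int j\,dx=0$, the acceleration does not appear in the entropy law:
\begin{equation}\label{e:Hlaw}
\ddt\cH=-\iint\st|\n_v\log f+v|^2f+\int\wt\, j\cdot j_\phi .
\end{equation}
As $\wt_+\le\Lambda\nu$, Young's inequality gives
\begin{equation}\label{e:Hrough}
\ddt\cH+\frac\nu2\cI\le\frac{\Lambda^2\nu}{2}\|j_\phi\|_\infty^2 .
\end{equation}

We compare \eqref{e:moving} with the constant-coefficient operator
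\[
\cL=v\cdot\n_x+\nu(\Delta_v-v\cdot\n_v).
\]
For smooth $\Psi(t,x,v)$ of at most linear growth in $v$, together with its derivatives,
\begin{equation}\label{e:dual}
\ddt\iint\Psi f=\iint(\p_t\Psi+\cL\Psi-Z\cdot\n_v\Psi)f,
\end{equation}
where $Z=(\st-\nu)(\n_v\log f+v)-\wt j_\phi+\dot{\bar u}$. By \eqref{e:basic} and \eqref{e:forces},
\begin{equation}\label{e:Z}
\|Z\|_{L^2(f)}\le4\Lambda\nu\sqrt\cI .
\end{equation}
Define
\[
a(\tau)=\frac{1-e^{-\nu\tau}}\nu,\qquad d(\tau)=\nu\int_0^\tau a^2 .
\]
Since $a'=1-\nu a$, the solution of $\p_\tau\Psi=\cL\Psi$ with datum $\zeta(x)$ is
\[
P_\tau\zeta(x,v)=(\Gamma_{d(\tau)}*\zeta)(x+a(\tau)v).
\]
Fix $d_n$ such that $\|\Gamma_d-1\|_\infty\le\frac14$ for $d\ge d_n$, and put $T=\nu^{-1}+4d_n\nu$. Then $d(T)\ge d_n$, because $a\ge1/(2\nu)$ for $\tau\ge1/\nu$.

\begin{lemma}[Space-time entropy inequality]\label{l:LSI}
For $t\ge T$,
\[
\cH(t)\le\frac14\cH(t-T)+\frac12\cI(t)+8\Lambda^2\nu\int_{t-T}^t\cI\,d\tau .
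\]
\end{lemma}

\begin{proof}
Let $\zeta\in C^2(\T^n)$ be positive with $\int\zeta=1$, and let $\Psi(\tau)=\log P_{t-\tau}\zeta$. Then $\p_\tau\Psi+\cL\Psi=-\nu|\n_v\Psi|^2$. By \eqref{e:dual} and \eqref{e:Z},
\[
\frac{d}{d\tau}\iint\Psi f\le\frac1{4\nu}\|Z\|^2_{L^2(f)}\le4\Lambda^2\nu\,\cI .
\]
Next, $\log P_T\zeta\le P_T\zeta-1$. The function $P_T\zeta-1$ has zero mean in $x$ and is bounded by $\frac14\|\zeta-1\|_1$. Integrating over $[t-T,t]$, we obtain
\[
\int\rho(t)\log\zeta\le\frac14\|\zeta-1\|_1\|f(t-T)-\mu\|_1+4\Lambda^2\nu\int_{t-T}^t\cI .
\]
Take $\zeta=(\rho(t)+\delta)/(1+\delta)$ and let $\delta\to0$. The left side tends to $\cH_\rho(t)$. By Pinsker's inequality, the first term on the right is at most
\[
\tfrac12\sqrt{\cH_\rho(t)\cH(t-T)}\le\tfrac12\cH_\rho(t)+\tfrac18\cH(t-T).
\]
We absorb $\frac12\cH_\rho(t)$ and use the last inequality in \eqref{e:basic}.
\end{proof}

\begin{proposition}[Criterion for relaxation]\label{p:crit}
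Suppose that for some $K\ge1$ and $t_0\ge0$,
\begin{equation}\label{e:D}
\cH(t_2)+\nu\int_{t_1}^{t_2}\cI\,dt\le K\cH(t_1)\qquad\text{whenever } t_0\le t_1\le t_2 .
\end{equation}
Then $\cH(t)\le2K\cH(t_0)e^{-c(t-t_0)/T}$ for $t\ge t_0$, with $c=c(K,\Lambda)>0$, and the solution relaxes.
\end{proposition}

\begin{proof}
Use \eqref{e:D} to bound $\cH$ on $[t_1,t_1+T]$, and Lemma~\ref{l:LSI} at later times. This gives
\[
\int_{t_1}^{t_2}\cH\le KT\cH(t_1)+\frac14\int_{t_1}^{t_2}\cH+\Big(\frac12+8\Lambda^2\nu T\Big)\frac K\nu\cH(t_1).
\]
Since $1/\nu\le T$, we get $\int_{t_1}^{t_2}\cH\le K'T\cH(t_1)$ with $K'=K'(K,\Lambda)$. We finish by Datko's argument \cite{Datko}. By \eqref{e:D},
\[
(t_2-t_1)\cH(t_2)\le K\int_{t_1}^{t_2}\cH\le KK'T\cH(t_1).
\]
So $\cH$ is at least halved over each interval of length $2KK'T$, which proves the decay.

By \eqref{e:basic} and \eqref{e:forces}, $|\dot{\bar u}|+\|u_F\|_{C^1}\le C\sqrt\cH$ decays exponentially. Hence $\bar u(t)$ converges exponentially to some $u_\infty$, and $\xi(t)-tu_\infty$ also converges exponentially. Since $\|\n u_F\|_\infty$ is integrable in time, $\n\wt$ stays bounded. Therefore $\p_t\wt=-u_F\cdot\n\wt$ decays exponentially in the moving frame. We return to the original frame and use $\|\mu_{1,U}-\mu_{1,U'}\|_1\le|U-U'|$ to obtain the estimate of Definition~\ref{d:relax}.
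\end{proof}

\section{Relaxation to Global Maxwellian in Any Dimension}\label{s:any}

\subsection{Spectral gap}
Denote the two quotients in \eqref{e:disc} by $p$ (for the weight) and $q$ (for the kernel). The next lemma is an instance of Gustafson's angle criterion for the positivity of a product of operators \cite{Gus}.

\begin{lemma}\label{l:gap}
If $p^2+q^2<1$ and $\int j\,dx=0$, then
\[
\int\st\rho|u|^2-\int\wt\,j\cdot j_\phi\ge\frac\nu2(1-p^2-q^2)\,\cU .
\]
\end{lemma}

\begin{proof}
Write $\delta z(x,y)=z(x)-z(y)$, and let $(\cdot,\cdot)$ and $|\cdot|$ be the inner product and norm of $L^2(\frac12\rho\otimes\rho)$. Then $|\delta z|\le\|z\|_{L^2(\rho)}$ for all $z$, and $|\delta u|^2=\cU$. Since $\phi$ is even, the left side of the claim equals $(\delta(\wt u),\phi\,\delta u)$.

Let $\wt_c$ and $\phi_c$ be the midpoints of the ranges of $\wt$ and $\phi$, and put $E=\delta u$. Then
\[
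\delta(\wt u)=\wt_c(E+A),\qquad \phi\,\delta u=\phi_c(E+B),\qquad |A|\le p|E|,\quad |B|\le q|E| .
\]
It remains to use $\wt_c\phi_c\ge\nu$ and the identity
\[
2(E+A,E+B)=|E+A+B|^2+|E|^2-|A|^2-|B|^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ratio}]
At each $x$,
\[
\int|\n_v\log f+v|^2f\,dv=\int|\n_v\log f+v-u|^2f\,dv+\rho|u|^2 .
\]
Thus \eqref{e:Hlaw} and Lemma~\ref{l:gap} give $\ddt\cH\le-\frac\nu2(1-p^2-q^2)\cI$. So \eqref{e:D} holds with $t_0=0$ and $K=2/(1-p^2-q^2)$. The rate follows from Proposition~\ref{p:crit} on undoing the scaling.
\end{proof}

\subsection{Energy bound for arbitrary weights}
Without \eqref{e:disc} the entropy need not decrease. The energy is nevertheless controlled. We use a diameter argument of the kind familiar from the noiseless theory \cite{MT}.

\begin{lemma}\label{l:energy}
For every solution there is a time $t_0$ such that $\cE(t)\le2n\Lambda^3$ for $t\ge t_0$.
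\end{lemma}

\begin{proof}
We work in the original frame. There $f(t)$ is the law of the diffusion
\[
dX=V\,dt,\qquad dV=\st(u_F-V)\,dt+\sqrt{2\st}\,dB,
\]
with coefficients evaluated at $(t,X)$, and $\cE$ is the variance of $V$. Let $N$ solve $dN=-\st N\,dt+\sqrt{2\st}\,dB$ with $N_0=V_0$. By It\^o's formula,
\[
\ddt\E|N|^2\le-2\nu\E|N|^2+2n\Lambda\nu,
\]
so $\limsup\E|N|^2\le n\Lambda$.

The process $Y=V-N$ solves $\dot Y=\st(u_F-Y)$ with $Y_0=0$. It is therefore bounded on bounded time intervals. Let $\cD(t)$ be the diameter of its essential range. Let primes denote an independent copy, and set $A=\wt(t,X)\phi(X-X')\in[\nu,\Lambda\nu]$. Then $\st=\E'A$ and $\st u_F=\E'[A(Y'+N')]$, whence
\[
\dot Y+\Lambda\nu Y=\nu\E Y+\big\{\E'[(A-\nu)Y']+(\Lambda\nu-\st)Y\big\}+\E'[AN'].
\]
The expression in braces is $(\Lambda-1)\nu$ times a point of the closed convex hull of the essential range of $Y$. For two samples, the values of the last term differ by at most $(\Lambda-1)\nu\E|N|$. Consequently,
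\[
\cD(t)\le(\Lambda-1)\nu\int_0^te^{-\Lambda\nu(t-\tau)}\big(\cD(\tau)+\E|N_\tau|\big)d\tau .
\]
Gr\"onwall's inequality gives $\cD(t)\le(\Lambda-1)\nu\int_0^te^{-\nu(t-\tau)}\E|N_\tau|\,d\tau$. Since $\sqrt\cE\le\cD+(\E|N|^2)^{1/2}$, we conclude that $\limsup\cE\le n\Lambda^3$.
\end{proof}

\subsection{Strong noise}
For small $\nu$, the nonzero Fourier modes of $j$ are damped on the time scale $\nu^{-1/3}$. This is much shorter than the alignment time $\nu^{-1}$.

\begin{proof}[Proof of Theorem~\ref{t:noise}(i)]
Let $\nu\le1$ and $t\ge t_1\ge t_0$, with $t_0$ from Lemma~\ref{l:energy}. Constants depend only on $n$, $\phi$ and $\Lambda$. For $k\in\Z^n\setminus\{0\}$, the solution of $\p_\tau\Psi=\cL\Psi$ with datum $ve^{-ik\cdot x}$ is
\[
\Psi_\tau=\big(e^{-\nu\tau}v-i\nu a^2k\big)\,e^{-ik\cdot(x+av)-d|k|^2}.
\]
The function $a$ is concave, and $\frac12\min(\tau,\nu^{-1})\le a\le\min(\tau,\nu^{-1})$. Hence $d\ge\frac13\nu\tau a^2$, and so
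\[
d\ge\tfrac13\nu a^3,\qquad d\ge\tfrac1{12}\min(\nu\tau^3,\tau/\nu).
\]
The first bound and $\nu a\le 1$ give
\[
|\Psi_\tau|\le C(1+|v|)e^{-d|k|^2/2},\qquad|\n_v\Psi_\tau|\le C(1+\tau|k||v|)e^{-d|k|^2/2}.
\]
The second shows that $m_k(\tau)=(1+\tau|k|)e^{-d|k|^2/2}$ satisfies, uniformly in $k$,
\[
\int_0^\infty m_k\,d\tau\le C\nu^{-2/3},\qquad\text{while}\qquad\int_0^\infty e^{-d}\,d\tau\le C\nu^{-1/3}.
\]
We have $\iint\Psi_\tau\mu=0$. Moreover, $\|\sqrt f-\sqrt\mu\|_2^2\le\cH$ and Lemma~\ref{l:energy} imply $\iint(1+|v|)|f-\mu|\le C\sqrt\cH$. Applying \eqref{e:dual} to $\Psi_{t-\tau}$ and using \eqref{e:Z}, we find
\[
|\hat j_k(t)|\le Ce^{-d(t-t_1)/2}\sqrt{\cH(t_1)}+C\nu\int_{t_1}^tm_k(t-\tau)\sqrt{\cI(\tau)}\,d\tau .
\]
Since $\hat j_0=0$ and $\sum|\hat\phi_k|<\infty$, the inequalities of Minkowski and Young yield
\[
\int_{t_1}^{t_2}\|j_\phi\|_\infty^2\,dt\le C\nu^{-1/3}\cH(t_1)+C\nu^{2/3}\int_{t_1}^{t_2}\cI\,dt .
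\]
We insert this into \eqref{e:Hrough}. For small $\nu$ the last term is absorbed, and \eqref{e:D} follows.
\end{proof}

\section{Relaxation for Weak Noise in 1D}\label{s:weak}

In this section $n=1$, $\nu\ge1$, and all times are larger than the $t_0$ of Lemma~\ref{l:energy}. Constants depend only on $\phi$, $\Lambda$ and $\|\wt_0'\|_\infty/\wt_-$.

As observed in \cite{ST}, the quotient $\p_x\wt/\rho_\phi$ is transported by $u_F$. Together with the energy bound, this gives
\begin{equation}\label{e:lip}
\|j\|_1\le C,\qquad |\wt|+|\st|+|\p_{t,x}\wt|+|\p_{t,x}\st|\le C\nu .
\end{equation}
With $S=\int v^2f\,dv$, the momentum equation in the moving frame reads
\begin{equation}\label{e:mom}
\p_tj+\p_xS+\dot{\bar u}\rho=\wt\rho j_\phi-\st j=\st(\rho u_F-j).
\end{equation}

\begin{lemma}[Fast alignment]\label{l:fast}
For $t_1\le t_2$,
\[
\int_{t_1}^{t_2}\|j_\phi\|_\infty^2\,dt\le\frac C\nu\cH(t_1)+\frac C{\nu^2}\int_{t_1}^{t_2}\big(\cI+\|\rho-1\|_1^2\big)dt .
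\]
\end{lemma}

\begin{proof}
Let $\cA_tz=\st z-\phi*(\wt\rho z)$, with coefficients taken at time $t$. Fix $t\ge t_1$ and $y\in\T$, and set
\[
z_\tau=e^{-\tau\cA_t}z_0,\qquad z_0=\phi(y-\cdot)-\rho_\phi(t,y).
\]
Since $\int\rho(t)\cA_tz=0$ for all $z$, we have $\int\rho(t)z_\tau=0$ for all $\tau$.

We first show that $z_\tau$ decays. With coefficients frozen at time $t$ and $M=\int\rho\wt z_\tau$,
\[
\frac12\frac d{d\tau}\int\rho\wt z_\tau^2=-\frac12\iint\phi(x-x')|\delta(\wt z_\tau)|^2\rho(x)\rho(x')\le-\phi_-\int\rho|\wt z_\tau-M|^2 .
\]
The identity $\int\rho\wt z_\tau^2=\int\rho z_\tau(\wt z_\tau-M)$ and the Cauchy-Schwarz inequality show that the last integral is at least $\wt_-\int\rho\wt z_\tau^2$. Therefore $\|z_\tau\|_{L^2(\rho)}\le Ce^{-\nu\tau}$. Duhamel's formula
\[
z_\tau=e^{-\tau\st}z_0+\int_0^\tau e^{-(\tau-\tau')\st}\phi*(\wt\rho z_{\tau'})\,d\tau'
\]
and \eqref{e:lip} then give $\|z_\tau\|_{W^{1,\infty}}\le Ce^{-\nu\tau/2}$.

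Now test \eqref{e:mom} at time $\tau\in[t_1,t]$ against $z=z_{t-\tau}$:
\[
\frac d{d\tau}\int zj=\int j\,(\cA_t-\cA_\tau)z+\int(S-1)\p_xz-\dot{\bar u}\int z\,(\rho(\tau)-\rho(t)).
\]
By \eqref{e:lip} and the continuity equation,
\[
\|(\cA_t-\cA_\tau)z\|_\infty+\nu\Big|\int z(\rho(\tau)-\rho(t))\Big|\le C\nu(t-\tau)\|z\|_{W^{1,\infty}} .
\]
Also, $S-\rho=\int v(\p_vf+vf)\,dv$, so $\|S-\rho\|_1\le\sqrt{\cE\cI}$. Finally, $\int z_0j(t)=j_\phi(t,y)$. Using \eqref{e:basic} and \eqref{e:forces}, we obtain
\[
|j_\phi(t,y)|\le Ce^{-\nu(t-t_1)/2}\sqrt{\cH(t_1)}+C\int_{t_1}^te^{-\nu(t-\tau)/4}\big(\sqrt\cI+\|\rho-1\|_1\big)d\tau .
\]
Young's convolution inequality completes the proof.
\end{proof}

To control the density we use the functional
\[
\cV=\frac12\int\st\,\Theta^2-\int\Theta j,\qquad \Theta=\p_x^{-1}(\rho-\rho_\phi).
\]
Its second term is a corrector of the type used in hypocoercivity \cite{DMS}. The first term is chosen so that the alignment force cancels exactly, whatever the weight.

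\begin{lemma}[Decay of the density]\label{l:virial}
We have $-C\cH\le\cV\le C\nu\cH$, and $\ddt\cV\le C\cI-c\|\rho-1\|_1^2$.
\end{lemma}

\begin{proof}
The bounds on $\cV$ follow from $\|\Theta\|_\infty\le C\|\rho-1\|_1$, \eqref{e:basic}, and Pinsker's inequality.

We have $\p_t\Theta=j_\phi-j$, and so $\p_t\Theta+u_F\p_x\Theta=\rho u_F-j$. The strength satisfies $\p_t\st+\p_x(u_F\st)=0$. Therefore, by \eqref{e:mom},
\[
\ddt\,\frac12\int\st\Theta^2=\int\Theta\,\st(\rho u_F-j)=\int\Theta(\p_tj+\p_xS+\dot{\bar u}\rho).
\]
Since $\phi$ is even, $\int\Theta\rho=0$. Writing $S=\rho u^2+P$, we get
\begin{align*}
\ddt\cV&=\int j(j-j_\phi)-\int S(\rho-\rho_\phi)\\
&=\frac12\iint\phi(x-y)|\delta u|^2\rho(x)\rho(y)-\int P(\rho-\rho_\phi).
\end{align*}
The first term in the last line is at most $\phi_+\cU\le\phi_+\cI$.

For the second term, let $\iota=\int|\p_v\log f+v|^2f\,dv$. The identity $P-\rho=\int(v-u)(\p_vf+vf)\,dv$ gives $|P-\rho|^2\le P\iota$, and hence $|P-\rho|\le\sqrt{\rho\iota}+\iota$. Set
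\[
R=2\phi_++1,\qquad\rho^*=\min(\rho,R),\qquad g=\rho^*-\rho_\phi,\qquad M=\int(\rho-\rho^*).
\]
Since $P\ge0$ and $|g|\le R$,
\begin{equation}\label{e:Pg}
\int P(\rho-\rho_\phi)\ge\int Pg\ge\int\rho g-R\,\cI-\sqrt\cI\Big(\int\rho g^2\Big)^{1/2}.
\end{equation}
Let $\cN=\|\rho^*-1\|_2^2+M$. Because $M\le1$ and $\phi_-\le1$,
\begin{align*}
\int\rho g&=\int\rho^*(\rho^*-\rho^*_\phi)+\int(\rho-\rho^*)(R-\rho_\phi-\rho^*_\phi)\\
&\ge\phi_-\|\rho^*-(1-M)\|_2^2+M\ge\frac{\phi_-}2\cN .
\end{align*}
On the other hand, $\|\rho-1\|_1^2\le2\cN$ and $\|\rho_\phi-1\|_\infty\le\phi_+\|\rho-1\|_1$. So $\int\rho g^2\le R\|g\|_2^2+R^2M\le C\cN$. The right side of \eqref{e:Pg} is thus at least $c\,\cN-C\cI$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:noise}(ii)]
Lemma~\ref{l:virial} gives
\[
\int_{t_1}^{t_2}\|\rho-1\|_1^2\le C\nu\cH(t_1)+C\cH(t_2)+C\int_{t_1}^{t_2}\cI .
\]
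Combining this with Lemma~\ref{l:fast} and \eqref{e:Hrough}, we find
\[
\cH(t_2)+\frac\nu2\int_{t_1}^{t_2}\cI\le C\cH(t_1)+\frac C\nu\Big(\cH(t_2)+\int_{t_1}^{t_2}\cI\Big).
\]
For large $\nu$ this implies \eqref{e:D}.
\end{proof}

\section{Time-Periodic Solutions}\label{s:periodic}

We prove Theorem~\ref{t:periodic} by a Hopf bifurcation argument, in the frequency-domain form known from control theory \cite{MC}. The kernel is chosen so that the bifurcation is governed by one scalar function, whose asymptotics can be computed.

Let $n=1$. The symbols $\ip{\cdot,\cdot}$ and $\|\cdot\|$ refer to the complex spaces $L^2(\T)$ and $L^2(\mu\,dv\,dx)$, and a prime denotes $\p_x$. We write $\p_v^*=v-\p_v$ and $e=\sqrt2\sin x$. For a function $h(x,v)$ put
\[
r=\int h\mu\,dv,\qquad j=\int vh\mu\,dv,\qquad \Pi=\int(v^2-1)h\mu\,dv,\qquad g=h-r-jv .
\]
Expanding in Hermite polynomials gives, for each $x$,
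\begin{equation}\label{e:herm}
\int|\p_vh|^2\mu\,dv=|j|^2+\int|\p_vg|^2\mu\,dv,\qquad \int|\p_vg|^2\mu\,dv\ge2\int|g|^2\mu\,dv\ge|\Pi|^2 .
\end{equation}

\subsection{Reduction to a transfer function}
We take
\begin{equation}\label{e:kernel}
\phi=(1-\kappa)\Gamma_\eta+\kappa(1+2\beta\cos x),\qquad 0<\beta<\tfrac14,
\end{equation}
with small $\kappa,\eta>0$. Then $\phi=\psi*\psi$ for
\[
\psi=(1-\kappa_1)\Gamma_{\eta/2}+\kappa_1(1+2\beta_1\cos x),
\]
where $\kappa_1\in(0,1)$ and $\beta_1>0$ are determined by
\[
(1-\kappa_1)^2=1-\kappa,\qquad 2\kappa_1(1-\kappa_1)e^{-\eta/2}\beta_1+\kappa_1^2\beta_1^2=\kappa\beta .
\]
As $\kappa,\eta\to0$ we have $\beta_1\to\beta$. So for small $\kappa$ and $\eta$, both $\phi$ and $\psi$ are positive, even, and decreasing on $[0,\pi]$.

We look for $f=\mu(1+h)$ with $\ip{h,1}=0$ and with $h$ \emph{symmetric}, meaning that $h(-x,-v)=h(x,v)$. Then $j$ is odd, so $\bar u=0$ and
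\[
j_\phi=(1-\kappa)\Gamma_\eta*j+\kappa\beta\ip{j,e}e .
\]
The function $m=x+\p_x^{-1}r_\phi$ satisfies $\p_xm=\rho_\phi$ and $\p_tm=-j_\phi$. Hence, for any smooth even function $W>0$ on $\T$, the weight $\wt=W(m)$ solves the transport equation in \eqref{FPA}. With $\st=\wt(1+r_\phi)$, the kinetic equation becomes
\begin{equation}\label{e:frozen}
\p_th+v\p_xh+\p_v^*\big(\st\,\p_vh-\wt j_\phi(1+h)\big)=0 .
\end{equation}
Equivalently,
\begin{equation}\label{e:h}
\p_th+\cB h=\p_v^*\big(\kappa\beta\ip{j,e}We+N(h)\big),
\end{equation}
where
\begin{align*}
\cB h&=v\p_xh+\p_v^*\big(W(\p_vh-(1-\kappa)\Gamma_\eta*j)\big),\\
N(h)&=(W-\st)\p_vh+(\wt-W)j_\phi+\wt j_\phi h .
\end{align*}

Let $\V=\{h:\|h\|+\|\p_vh\|<\infty,\ \ip{h,1}=0\}$. We regard the elements of the dual $\V'$ as distributions that annihilate constants. Both $\V$ and $\p_v^*L^2$ embed in $\V'$.

\begin{lemma}[Resolvent bound]\label{l:res}
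Let $0<\kappa\le1$, and let $\eta\ge0$ be so small that $\Gamma_\eta*W\le(1+2\kappa)W$. For all $\omega\in\R$ and $F\in\V'$, the equation $(i\omega+\cB)h=F$ has a unique solution $h\in\V$, and
\[
\|h\|_\V+|\omega|\,\|(r,j)\|_{H^{-1}}\le C\|F\|_{\V'},\qquad C=C(\kappa,\min W,\max W).
\]
\end{lemma}

\begin{proof}
We pair the equation with $h$ and take real parts. This is justified by mollification in $x$, since $vh\in L^2$ for $h\in\V$. We have
\[
\Big|\int W\bar j\,\Gamma_\eta*j\Big|\le\frac12\int(W+\Gamma_\eta*W)|j|^2\le(1+\kappa)\int W|j|^2 .
\]
By \eqref{e:herm}, it follows that $\kappa^2(\min W)\|\p_vh\|^2\le\|F\|_{\V'}\|h\|_\V$.

The first two moments of the equation are
\begin{equation}\label{e:moments}
i\omega r+j'=F_0,\qquad i\omega j+(r+\Pi)'+W\big(j-(1-\kappa)\Gamma_\eta*j\big)=F_1,
\end{equation}
with $\|F_0\|+\|F_1\|\le C\|F\|_{\V'}$. Pair the second equation with $\p_x^{-1}r$, and use the first to eliminate $i\omega r$. This gives $\|r\|\le C(\|\p_vh\|+\|F\|_{\V'})$. Since $\|h\|\le\|r\|+\|\p_vh\|$, we obtain the bound on $\|h\|_\V$, and with it uniqueness. The bound in $H^{-1}$ follows from \eqref{e:moments}.

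The bound on $\|h\|_\V$ also holds for Galerkin approximations by products of trigonometric and Hermite polynomials. These approximations therefore exist, and they converge weakly to a solution.
\end{proof}

By uniqueness, the solution inherits the symmetries shared by $W$ and $F$. By the resolvent identity, it depends continuously on $\omega$ and on $W$ in the uniform norm. Define the \emph{transfer function}
\[
G^\eta(\omega)=\ip{j,e},\qquad\text{where}\quad(i\omega+\cB)h=\p_v^*(\kappa We),
\]
and write $G=G^0$. Then $G^\eta(-\omega)=\overline{G^\eta(\omega)}$. Also $G^\eta(0)=0$, because $j$ is then both constant and odd. For fixed $\kappa$ and $W$,
\begin{equation}\label{e:eta}
|G^\eta(\omega)|\le C/|\omega|,\qquad |G^\eta(\omega)-G(\omega)|\le C\sqrt\eta\,|\omega| .
\end{equation}
The first bound follows directly from Lemma~\ref{l:res}. For the second, let $j$ be the momentum for $\eta=0$. The difference of the two solutions has source $(1-\kappa)\p_v^*(W(\Gamma_\eta*j-j))$, and $\|j'\|=|\omega|\|r\|\le C|\omega|$. In particular, $G^\eta\to G$ uniformly on $\R$ as $\eta\to0$.

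\subsection{Asymptotics of the transfer function}
In this subsection $\eta=0$ and $\omega>1$. The equations \eqref{e:moments} give $j\in H^1$ and, for all $z\in H^1(\T)$,
\begin{equation}\label{e:wave}
\ip{j',z'}-\omega^2\ip{j,z}-i\omega\ip{\Pi,z'}+i\omega\ip{\kappa W(j-e),z}=0 .
\end{equation}
Pairing the kinetic equation with $h$ gives $\|\sqrt W\p_vg\|^2+\Re\ip{\kappa W(j-e),j}=0$. Comparing with the imaginary part of \eqref{e:wave} for $z=j$, we get
\begin{equation}\label{e:visc}
\|\sqrt W\p_vg\|^2=-\Re\ip{\Pi,j'} .
\end{equation}
The choice $z=e$ in \eqref{e:wave} gives
\begin{equation}\label{e:G}
(1-\omega^2)G=i\omega\ip{\Pi,e'}-i\omega\ip{\kappa W(j-e),e} .
\end{equation}
Subtracting the imaginary parts of \eqref{e:wave} for $z=j$ and $z=e$ gives
\begin{equation}\label{e:ImG}
\frac{1-\omega^2}{\omega}\Im G=\int\kappa W|j-e|^2-\Re\ip{\Pi,j'-e'} .
\end{equation}
The last term in \eqref{e:ImG} is the contribution of viscosity. The construction relies on the fact that it can be negative.

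Let $b>0$ be smooth, even and $\pi$-periodic. Let $\chi_\e\ge0$ be smooth, even, $\pi$-periodic, supported within distance $\e^6$ of $\pm\pi/2$, and such that $\int\chi_\e\,dx=1$. We choose
\begin{equation}\label{e:W}
\kappa=\e^3,\qquad W=\frac1{\e b}+\frac{\chi_\e}{\theta\e^4},
\end{equation}
where $\theta$ ranges over a compact subinterval of $(0,\infty)$. In the next two lemmas, constants may depend on $b$ and on this interval, but not on $\e$.

Let $\HH$ be the space of odd functions $z\in H^1(\T)$ with $z(x+\pi)=-z(x)$. Restriction identifies it with $\{z\in H^1(0,\frac\pi2):z(0)=0\}$. By symmetry, $j\in\HH$. For $\omega\notin2\Z$ define $J_\omega\in\HH$ and $\cG(\omega)$ by
\[
J_\omega(x)=\sqrt2\,\frac{\sin\omega x}{\sin(\pi\omega/2)}\quad\text{for }|x|\le\frac\pi2,\qquad
\cG(\omega)=\ip{J_\omega,e}=\frac{4\omega\cot(\pi\omega/2)}{\pi(1-\omega^2)} .
\]

\begin{lemma}[Bounded frequencies]\label{l:asym}
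As $\e\to0$, uniformly in $\theta$ and for $\omega$ in compact subsets of $(1,\infty)\setminus2\Z$, we have $G(\omega)\to\cG(\omega)$ and
\begin{equation}\label{e:limit}
\frac{1-\omega^2}{\e\,\omega}\Im G(\omega)\longrightarrow\frac{8\theta}{\pi^2}\cot^2\frac{\pi\omega}2+\int b\,J_\omega'(J_\omega'-e')\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $W\ge c/\e$, \eqref{e:herm} and \eqref{e:visc} give $\|\Pi\|+\|g\|\le C\e\|j'\|$. For $z_1,z_2\in\HH$, the embedding $H^1\subset C^{1/2}$ gives
\begin{equation}\label{e:point}
\ip{\kappa Wz_1,z_2}=\frac1{\e\theta}(z_1\bar z_2)(\tfrac\pi2)+O(\e^2)\|z_1\|_{H^1}\|z_2\|_{H^1}.
\end{equation}
Put $D=(j-e)(\frac\pi2)$. Then \eqref{e:wave} implies, for $z\in\HH$,
\begin{equation}\label{e:wave2}
\ip{j',z'}-\omega^2\ip{j,z}+\frac{i\omega}{\e\theta}D\,\bar z(\tfrac\pi2)=O(\e)(1+\|j\|_{H^1})\|z\|_{H^1}.
\end{equation}
The choice $z=e$ shows that $|D|\le C\e(1+\|j\|_{H^1})$.

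The function $j-(1+D/\sqrt2)J_\omega$ vanishes at $0$ and $\frac\pi2$. By \eqref{e:wave2}, it solves the Dirichlet problem for $-\p_x^2-\omega^2$ on $(0,\frac\pi2)$ with a source of size $O(\e)(1+\|j\|_{H^1})$ in $H^{-1}$. This problem is invertible because $\omega\notin2\Z$. Therefore
\[
\|j-J_\omega\|_{H^1}\le C\e,\qquad G=\cG+O(\e).
\]
Using \eqref{e:wave2} with $z=e$ once more, we get $(1-\omega^2)\cG+\sqrt2\,i\omega D/(\e\theta)=O(\e)$. Hence, by \eqref{e:point},
\[
\int\kappa W|j-e|^2=\frac{|D|^2}{\e\theta}+O(\e^2)=\frac{8\e\theta}{\pi^2}\cot^2\frac{\pi\omega}2+O(\e^2).
\]

It remains to treat the viscous term. Testing the kinetic equation against $v^2-1$ gives
\[
i\omega\Pi+2j'+Q'=-2W\Pi,\qquad Q=\int(v^3-3v)h\mu\,dv,\qquad\|Q\|\le C\|g\|\le C\e .
\]
Consider any sequence $\e\to0$ along which $\omega$ and $\theta$ converge. On a compact set that avoids $\pm\pi/2$, we eventually have $W=1/(\e b)$. So $\Pi/\e\to-bJ_\omega'$ in the sense of distributions away from these two points. Since $\Pi/\e$ is bounded in $L^2$, it converges weakly in $L^2(\T)$. As $j'\to J_\omega'$ strongly, \eqref{e:limit} follows from \eqref{e:ImG}.
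\end{proof}

\begin{lemma}[High frequencies]\label{l:high}
If $\e<1$, $\omega\ge2$ and $G(\omega)$ is real, then $|G(\omega)|\le C/\omega$.
\end{lemma}

\begin{proof}
When $\Im G=0$, \eqref{e:visc} and \eqref{e:ImG} give
\[
\int\kappa W|j-e|^2+\|\sqrt W\p_vg\|^2=-\Re\ip{\Pi,e'}\le\|\Pi\| .
\]
The left side is at least $c\|\Pi\|^2/\e$. So $\|\Pi\|\le C\e$ and $\int\kappa W|j-e|^2\le C\e$. Since $\int\kappa W\le C/\e$, the Cauchy-Schwarz inequality gives $|\ip{\kappa W(j-e),e}|\le C$. Now apply \eqref{e:G}.
\end{proof}

\begin{proposition}[Crossing without resonance]\label{p:cross}
There are $\beta\in(0,\frac14)$, a function $b$, small $\e,\eta>0$, and a rectangle $\cR=[\omega_-,\omega_+]\times[\theta_-,\theta_+]\subset(1,2)\times(0,\infty)$ such that, with the choice \eqref{e:W}:
\begin{itemize}
\item[(a)] $\Re(1-\beta G^\eta(\omega))$ has strictly opposite signs on the sides $\omega=\omega_\pm$ of $\cR$, and $\Im(1-\beta G^\eta(\omega))$ has strictly opposite signs on the sides $\theta=\theta_\pm$;
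\item[(b)] $|1-\beta G^\eta(k\omega)|\ge c>0$ on $\cR$ for all integers $k\ne\pm1$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\cG(\omega)\to+\infty$ as $\omega\uparrow2$. For each $k\ge2$, the meromorphic function $\cG(k\omega)-\cG(\omega)$ has a pole at $2/k$, so it has only countably many zeros. We can therefore fix an irrational $\omega_*\in(1,2)$ such that
\[
\beta:=1/\cG(\omega_*)\in(0,\tfrac14),\qquad\cG'(\omega_*)\ne0,\qquad\beta\cG(k\omega_*)\ne1\quad\text{for all }k\ge2 .
\]

At the point $x=\pi/(2\omega_*)\in(0,\frac\pi2)$, the function $J_{\omega_*}'$ changes sign, while $e'>0$. So the even, $\pi$-periodic function $J'_{\omega_*}(J'_{\omega_*}-e')$ is negative on some interval. Choose $b$ for which the integral in \eqref{e:limit} is negative at $\omega_*$. Then choose $0<\theta_-<\theta_+$ such that the right side of \eqref{e:limit} at $\omega_*$ is negative for $\theta_-$ and positive for $\theta_+$.

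By Lemma~\ref{l:high}, there is $k_0$ such that $\beta G(k\omega)\ne1$ for all $k>k_0$, $\omega\ge1$, $\theta\in[\theta_-,\theta_+]$ and $\e<1$. Take an interval $[\omega_-,\omega_+]$ with $\omega_*$ in its interior, so short that:
\begin{itemize}
\item the signs of the right side of \eqref{e:limit} at $\theta_\pm$ persist on it;
\item $1-\beta\cG$ has opposite signs at its endpoints;
\item $k\omega\notin2\Z$ and $\beta\cG(k\omega)\ne1$ on it for $2\le k\le k_0$.
\end{itemize}
Now fix $\e$ small. By Lemma~\ref{l:asym}, (a) holds for $\eta=0$, and $\beta G(k\omega)\ne1$ on $\cR$ for $2\le k\le k_0$. Recall that $G(0)=0$, that $G$ is continuous, and that it vanishes at infinity by \eqref{e:eta}. So (b) also holds for $\eta=0$. Finally, \eqref{e:eta} is uniform in $\theta\in[\theta_-,\theta_+]$, so both properties persist for small $\eta>0$.
\end{proof}

\subsection{Construction of the solutions}

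\begin{proof}[Proof of Theorem~\ref{t:periodic}]
Fix the parameters of Proposition~\ref{p:cross}. The kernel \eqref{e:kernel} is now fixed, and constants may depend on all of these parameters.

\emph{Step 1: a periodic weak solution.} We seek $h=\sum_{k\in\Z}h_ke^{ik\omega t}$. Let $\X$ be the space of sequences of symmetric $h_k\in\V$ with $h_{-k}=\overline{h_k}$ and
\[
\|h\|_\X^2=\sum_k\Big(\|h_k\|_\V^2+k^2\|(r_k,j_k)\|_{H^{-1}}^2\Big)<\infty .
\]
For $h\in\X$, the functions $r_\phi$ and $j_\phi$ are continuous in time with values in every $C^l(\T)$, with norms at most $C_l\|h\|_\X$. Consequently $N(0)=0$ and, on the unit ball of $\X$,
\[
\|N(h)-N(\tilde h)\|_{L^2}\le C(\|h\|_\X+\|\tilde h\|_\X)\|h-\tilde h\|_\X,
\]
where the $L^2$ norm includes the average over a period. Also, $\p_v^*N(h)$ is symmetric.

Write $\ell(h)=\ip{j,e}$ and
\[
p_k=(ik\omega+\cB)^{-1}\p_v^*(\kappa We),\qquad q_k=(ik\omega+\cB)^{-1}\p_v^*N(h)_k .
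\]
Then $\ell(p_k)=G^\eta(k\omega)$, and \eqref{e:h} is equivalent to
\begin{equation}\label{e:modes}
h_k=\beta\ell(h_k)p_k+q_k,\qquad k\in\Z .
\end{equation}
For small $\delta>0$ define a map $\cF$ on $\X$ by
\[
\cF(h)_k=y_kp_k+q_k,\qquad y_{\pm1}=\delta,\qquad y_k=\frac{\beta\ell(q_k)}{1-\beta G^\eta(k\omega)}\quad(k\ne\pm1).
\]
By Lemma~\ref{l:res} and Proposition~\ref{p:cross}(b), $\cF$ is a contraction of a ball of radius $C\delta$ in $\X$, uniformly in $(\omega,\theta)\in\cR$. For fixed $h$, it is continuous in $(\omega,\theta)$ by dominated convergence in $k$. Its fixed point is therefore continuous in $(\omega,\theta)$.

The fixed point satisfies \eqref{e:modes} for $k\ne\pm1$. It satisfies \eqref{e:modes} for $k=\pm1$ if $\beta\ell(h_1)=\delta$, that is, if
\[
1-\beta G^\eta(\omega)-\delta^{-1}\beta\ell(q_1)=0 .
\]
The last term is continuous on $\cR$ and of size $O(\delta)$. By Proposition~\ref{p:cross}(a) and the Poincar\'e-Miranda theorem, this equation has a solution $(\omega,\theta)\in\cR$ for every small $\delta$. We obtain a periodic solution of \eqref{e:h} with $\|h\|_\X\le C\delta$ and $\ell(h_1)=\delta/\beta\ne0$.

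\emph{Step 2: smoothness.} Regard \eqref{e:frozen} as a linear equation with given coefficients $\st$ and $\wt j_\phi$. They are smooth in $x$, and uniformly within $O(\delta)$ of $W$ and $0$. Apply Lemma~\ref{l:res} with $\kappa=1$ and the same $W$, and use Parseval's identity. For small $\delta$, it follows that the operator
\begin{equation}\label{e:lin}
h\mapsto\p_th+v\p_xh+\p_v^*(\st\,\p_vh-\wt j_\phi h)
\end{equation}
on periodic functions has a bounded inverse from $L^2_t\V'$ to $L^2_t\V$. Taking difference quotients in $x$, we find that all $x$-derivatives of $h$ belong to $L^2_t\V$.

Next, write \eqref{e:frozen} as
\[
\p_th+\st\,\p_v^*\p_vh=-v\p_xh+\p_v^*(\wt j_\phi(1+h)).
\]
On the $l$-th Hermite coefficient, the left side acts as $\p_t+l\st$. Its periodic inverse gains a factor $l^{-1}$, while the right side loses only $l^{1/2}$. By induction, the Hermite coefficients of $h$ and of all its $x$-derivatives decay faster than any power of $l$. Regularity in time follows from the equation. Thus $f=\mu(1+h)$ is smooth and rapidly decreasing in $v$, together with all its derivatives, and $\wt=W(m)$ is smooth and positive.

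\emph{Step 3: positivity.} By Kato's inequality, $|f|$ is a subsolution of the linear Fokker-Planck equation satisfied by $f$. That equation is in divergence form and $|f|$ is periodic in time, so the defect measure has zero mass over a period. Hence $|f|$ is a solution, and $c=\iint|f|$ is constant in time. Now $|1+h|/c-1$ and $h$ both belong to $L^2_t\V$, and both are mapped by \eqref{e:lin} to $\p_v^*(\wt j_\phi)$. They therefore coincide. So $|f|=cf$, and $f\ge0$.

\emph{Step 4: conclusion.} If $f(t)$ were a Maxwellian at some time, it would remain one by uniqueness, and so it would be one at all times by periodicity. This contradicts $\ell(h_1)\ne0$. The Maxwellians form a closed subset of $L^1$, and the orbit of $f$ is compact, so the distance between them is positive. By Step~1 and the bound in Step~2, $h$ is $O(\delta)$ in $L^2_t\V$ and $\p_th+v\p_xh$ is $O(\delta)$ in $L^2_t\V'$. The energy identity then gives
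\[
\sup_t\|f(t)-\mu\|_1\le\sup_t\|h(t)\|\le C\delta .
\]

The scaling in the Introduction gives the result for every $\sigma>0$, with the same kernel. For $n\ge2$, multiply $f(t,x_1,v_1)$ by the centered Maxwellian in $(v_2,\dots,v_n)$. With the weight $\wt(t,x_1)$, this solves \eqref{FPA} for the kernel $\phi(x_1)\cdots\phi(x_n)$.
\end{proof}

\end{document}
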